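# A short local proof of Sheinman's theorem on casimirs of affine Krichever–Novikov algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sheinman proved that $\widehat{\mathfrak{gl}}_{g,2}$ and $\widehat{\mathfrak{sl}}_{g,2}$ have exactly one second order casimir in a generic fermion representation. We prove this with Laurent series at one marked point, by summing an arithmetic progression and solving a diagonal linear system. The proof gives the casimir explicitly and shows that the genericity hypothesis is necessary. The same computation settles Sheinman's companion theorem on semi-casimirs: we prove it except in genus $0$ with rank at least $2$, where we show that it is false.

## 1. The theorem

### Setting

We recall the definitions of [Sh]. Let $\Sigma$ be a compact Riemann surface of genus $g$ with generic marked points $P_\pm$, and let $z$ be a local coordinate at $P_+$. Put $K=\mathbb C((z))$, $\mathcal O=\mathbb C[[z]]$ and $\partial=d/dz$, and write $\operatorname{res}$ for the residue at $P_+$.

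Let $\mathcal A\subset K$ and $\mathcal L\subset K\partial$ be the meromorphic functions and vector fields that are holomorphic off $P_\pm$. They have Krichever–Novikov bases
$$A_m=z^m+\cdots,\qquad e_m=(z^{m+1}+\cdots)\partial\qquad(m\in\mathbb Z).$$
Casimirs are sought in [Sh] among the series $\sum_{m\ge m_0}a_me_m$, that is, in $K\partial$.

Let $F$ be a generic bundle of rank $r$ and degree $gr$, with a connection $\nabla$ that is logarithmic at $P_\pm$ and holomorphic elsewhere. Near $P_+$,
$$\nabla_{f\partial}=f(\partial+\omega),\qquad \omega\in z^{-1}\mathfrak{gl}_r(\mathcal O).$$
Let $W$ be a finite-dimensional irreducible representation of $\mathfrak g=\mathfrak{sl}_l$ or $\mathfrak{gl}_l$. Put
$$E=\mathbb C^r\otimes W,\qquad n=\dim E,\qquad H=E((z)),\qquad H_k=z^kE[[z]].$$
The meromorphic sections of $F\otimes W$ holomorphic off $P_\pm$ have a Krichever–Novikov basis $(\psi_N)_{N\in\mathbb Z}$, listed by increasing order at $P_+$. For each $k$, exactly $n$ of them have order $k$. Their leading coefficients form a unitriangular matrix in a fixed basis $\epsilon_1,\dots,\epsilon_n$ of $E$.

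The space $\Lambda$ has as a basis the monomials $\psi_{N_0}\wedge\psi_{N_1}\wedge\cdots$ with $N_0<N_1<\cdots$ and $N_j=j+M$ for large $j$. The integer $M$ is the *charge*. A *fermion representation* $V$ is the subspace of one charge.

The operators $x\otimes A$ (for $x\in\mathfrak g$), multiplication by $A$, and $\nabla_e$ act on $\Lambda$ by the Leibniz rule, with the divergent diagonal part regularised by subtracting a constant. Call the resulting operators $x(A)$, $J(A)$ and $\hat e$. The first two are the *currents*, and we regard $J(A)$ as the case $x=\mathrm{id}$. The additive constants are chosen linearly, so that the currents satisfy the affine commutation relations and so that $x(A_m)$ and $\hat e_m$ kill the vacua $\psi_M\wedge\psi_{M+1}\wedge\cdots$ for $m>0$. We allow any such choice.

Let $T(e)$ be the Sugawara operator, a normally ordered quadratic expression in the currents. It is the sum of the normalised Sugawara operators of $\mathfrak{sl}_l$ and of the scalars.[^1] The classical Sugawara theorem says that, at non-critical level,
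$$[T(e),x(A)]=x(eA) \tag{1}$$
for all currents ([KR, Prop. 10.1] in genus $0$, [SS, Prop. 3.2] in general). Fermion representations have positive, hence non-critical, level.

Each vector is killed by $x(A_m)$, $\hat e_m$ and $T(e_m)$ for large $m$. So these operators and (1) extend to all $A\in K$ and $e\in K\partial$.

[^1]: One sentence of [Sh, §4] restricts $T$ to $\mathfrak{sl}_l$, but Lemma 4.4 there and its consequences use (1) for scalar currents too. Without the scalar summand, $[\hat e-T(e),J(A)]$ would equal $J(eA)$ plus a constant, and no $e\neq0$ would give a casimir.

The operator $\Delta_e=\hat e-T(e)$ is a *casimir* if it commutes on $V$ with all $x(A)$ and $J(A)$ for $A\in\mathcal A$, or equivalently for $A\in K$. As in [Sh], casimirs are counted by their vector fields. The cocycle $\gamma$ of the representation is defined by
$$[\hat e,J(A)]=J(eA)+\gamma(e,A).$$

**Theorem 1** ([Sh, Theorem 4.1]). *Suppose that*
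$$\gamma(e_k,A_{-k})\ne0\quad\text{for all }k\neq0. \tag{G}$$
*Then the fields $e\in K\partial$ for which $\Delta_e$ is a casimir form a one-dimensional space, spanned by a field with a simple zero at $P_+$.*

Sheinman assumes three properties of $\gamma$, listed in his Lemma 4.6. Condition (G) is the first, and we do not need the other two.

### Earlier proofs, and what is new

The operators $\Delta_e$ were introduced in higher genus by Schlichenmaier and Sheinman [SS]. I know two proofs of Theorem 1, both from [Sh]; see also the survey [Sh2].

- The first [Sh, §4] works in the Krichever–Novikov bases. It normalises the current cocycle using a classification of local cocycles. Seven lemmas then reduce the problem to an infinite linear system, show that it is triangular, and solve it recursively.
- The second [Sh, §5] derives a differential equation for $e$ from the classification of local cocycles on first order differential operators, later proved by Schlichenmaier [Sc]. The equation contains an undetermined affine connection, assumed generic with a simple pole. The pole order is checked in an elliptic example.

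The proof below rests on the observation that, up to additive constants, the fermion representation is the ordinary genus $0$ one. We can therefore compute $\gamma$ exactly on the monomials $z^k$, and one substitution makes the resulting system diagonal. We use no classification of cocycles, no almost-grading, nothing at $P_-$, and no lemma of [Sh]. The only outside input is (1), which both earlier proofs also use. The explicit casimir (6), the necessity of (G), and the exact range of validity in Theorem 2 also appear to be new.

Several ingredients are known. Working on a formal disc is standard in conformal field theory [TUY]. Formula (2) is the classical wedge cocycle [KP, ADKP], which we reprove. That $\gamma$ is the obstruction to being a casimir is Schlichenmaier's observation, recorded in [Sh], and our use of the Jacobi identity is an operator form of [Sh, Lemma 4.1].

## 2. Proof of Theorem 1

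### Step 1. Replace the basis by monomials

Let $|k\rangle$ be the wedge of all $\psi_N\in H_k$. Then $\Lambda$ is the increasing union of the spaces $\bigwedge(H/H_k)\wedge|k\rangle$, and
$$|k\rangle=z^k\epsilon_1\wedge\dots\wedge z^k\epsilon_n\wedge|k+1\rangle .$$
So $\Lambda$ is also the semi-infinite wedge space of the basis $z^k\epsilon_a$, and each $v\in H$ acts on it by $v\wedge{}$.

Let $X=f\partial+B$, with $f\in K$ and $B\in\operatorname{End}(E)((z))$. A *lift* of $X$ is a charge-preserving operator $\tilde X$ on $\Lambda$ such that
$$[\tilde X,\,v\wedge{}]=(Xv)\wedge{}\qquad\text{for all }v\in H.$$
The regularised Leibniz rule gives a lift in either basis. A commutator of lifts is a lift of the commutator.

*Two lifts of $X$ differ by a scalar.* Indeed, their difference $R$ commutes with every $v\wedge{}$. So $R|k\rangle$ is killed by $v\wedge{}$ for all $v\in H_k$. It has the same charge as $|k\rangle$, and is therefore a multiple of $|k\rangle$. Hence $R$ is scalar on each $\bigwedge(H/H_k)\wedge|k\rangle$, and so on their union.

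### Step 2. Compute the cocycle

Use the basis $z^k\epsilon_a$, and let $\langle R\rangle$ be the coefficient of $|0\rangle$ in $R|0\rangle$. Let $X^\circ$ be the lift with $\langle X^\circ\rangle=0$. We claim that for $X=f\partial+B$ and $C\in\operatorname{End}(E)((z))$,
$$[X^\circ,C^\circ]=[X,C]^\circ+\operatorname{res}\operatorname{tr}\big((\tfrac12f'-B)\,dC\big). \tag{2}$$

By Step 1, $[X^\circ,C^\circ]-[X,C]^\circ$ is the scalar $\langle[X^\circ,C^\circ]\rangle$. Only homogeneous terms of opposite degrees contribute to it. So we may take $X=\lambda z^{k+1}\partial+B_0z^k$ and $C=C_0z^{-k}$, with $\lambda,B_0,C_0$ constant.

If $k\ge0$, then $X^\circ|0\rangle=0$. The product $X^\circ C^\circ$ returns $|0\rangle$ to itself only by lowering a factor from some $z^jE$ with $0\le j<k$ and raising it again. The scalar is thus
$$\sum_{j=0}^{k-1}\operatorname{tr}\big((\lambda(j-k)+B_0)C_0\big)
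=-k\operatorname{tr}\big((\tfrac{k+1}2\lambda-B_0)C_0\big).$$
If $k<0$, the roles are exchanged, and the scalar is $-\sum_{j=0}^{-k-1}\operatorname{tr}(C_0(\lambda j+B_0))$, which equals the same right-hand side. This proves (2).

The difference $J(A)-A^\circ$ is a scalar depending linearly on $A$. It vanishes for $A\in z\mathcal O$, since both operators then kill $|0\rangle$. Hence
$$J(A)=A^\circ+\operatorname{res}(\eta A\,dz),\qquad 
\eta=\sum_{j\ge0}\langle J(z^{-j})\rangle z^{j-1}.$$
For $e=f\partial$, the operator $\hat e$ is a lift of $f\partial+f\omega$. So (2) gives
$$\gamma(e,A)=\frac n2\operatorname{res}(De\cdot dA),\qquad De:=f'-\alpha f, \tag{3}$$
where $\alpha=\frac2r\operatorname{tr}\omega+\frac2n\eta\in z^{-1}\mathcal O$.

### Step 3. Solve

Both $[\hat e,x(A)]$ and $x(eA)$ are lifts of $x\otimes eA$. By (1), $[\Delta_e,x(A)]$ is therefore a scalar. By the Jacobi identity, $\Delta_e$ commutes with every $[x(A),y(1)]=[x,y](A)$, hence with all $\mathfrak{sl}_l$ currents. The centre of $\mathfrak{gl}_l$ acts on $W$ by scalars, so only the currents $J(A)$ remain, and
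$$[\Delta_e,J(A)]=\gamma(e,A). \tag{4}$$
By (3), **$\Delta_e$ is a casimir if and only if $De$ is constant.**

Write $\alpha=(1+\sigma)/z+u'/u$ with $\sigma\in\mathbb C$ and $u\in1+z\mathcal O$. Substituting $e=zuh\,\partial$, with $h=\sum h_kz^k\in K$, gives
$$De=u\,(zh'-\sigma h)=u\sum_k(k-\sigma)h_kz^k. \tag{5}$$
In particular $\gamma(e_k,A_{-k})=\frac n2k(\sigma-k)$. So (G) says exactly that $\sigma$ is not a nonzero integer.

Let $1/u=\sum b_kz^k$, so that $b_0=1$ and $b_k=0$ for $k<0$. The equation $De=c$ becomes the diagonal system
$$(k-\sigma)h_k=c\,b_k\qquad(k\in\mathbb Z).$$
The equation for $k=0$ gives $c=-\sigma h_0$, and each other equation determines $h_k$. The solutions are therefore the multiples of
$$e_*=z\,u(z)\Big(1+\sum_{k\ge1}\frac{\sigma\,b_k}{\sigma-k}\,z^k\Big)\partial, \tag{6}$$
which has a simple zero at $P_+$. ∎

**Remark 1 (sharpness).** If (G) fails, then $\sigma$ is a nonzero integer, and $h=z^\sigma$ gives a casimir whose field has order $\sigma+1\ne1$. So (G) is equivalent to the conclusion of Theorem 1.

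**Remark 2 (checking the hypothesis).** Explicitly,
$$\sigma=\tfrac2r\operatorname{res}(\operatorname{tr}\omega\,dz)+\tfrac2n\langle J(1)\rangle-1.$$
The criterion $\sigma\notin\mathbb Z\setminus\{0\}$ corrects the numerical test for (G) proposed in [Sh, Lemma 4.6]. On the sphere, with $r=1$, $\omega=\lambda/z$ and charge $-1$, that test reads $\lambda\notin\mathbb Z$. But $\sigma=2\lambda+\text{const}$ is a nonzero integer for some non-integer $\lambda$.

## 3. The companion theorem on semi-casimirs

This section treats the second result of [Sh] and is not needed for Theorem 1. Take $\mathfrak g=\mathfrak{gl}_l$ and $W=\mathbb C^l$, and assume (G).

We now use the standard behaviour of the bases at $P_-$. There $A_k$ has order $-k-g$ for $k<-g$ and order $-k-g-1$ for $-g\le k<0$. A section $\psi_N$ of order $k$ at $P_+$ has order $-k$ at $P_-$. A function or field vanishing to high order at $P_-$ involves only basis elements of very negative index.

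Give a monomial the *degree* $\sum_j(N_j-j-M)$. As in [Sh], the regularisation is taken to be almost graded: $x(A_m)$ and $\hat e_m$ raise the degree by at most $nm+\text{const}$. The same bound holds for $T(e_m)$, which involves only products $x(A_i)y(A_j)$ with $i+j\le m+\text{const}$.

Put
$$\mathcal A_-=\operatorname{span}(A_k:k<-g),\qquad
\tilde{\mathcal A}_-=\operatorname{span}(A_k:k<0),\qquad
\tilde{\mathcal L}_-=\operatorname{span}(e_k:k\le0).$$
Thus $\mathcal A_-$ consists of the functions vanishing at $P_-$. Let $\mathcal L_-^{(p)}\subset\mathcal L$ consist of the fields of order at least $p$ at $P_-$. Let $\mathcal M_{g,2}^{(p)}$ be the moduli space of two-pointed curves with a $1$-jet of coordinate at $P_+$ and a $p$-jet at $P_-$.

The operator $\Delta_e$ is a *semi-casimir* if it commutes with $J(\tilde{\mathcal A}_-)$. Let $S\subset K\partial$ be the space of such $e$. The space of *coinvariants* is $Q=V/\mathfrak rV$, where $\mathfrak r$ is one of
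$$\mathfrak r_1=(\mathfrak{sl}_l\otimes\mathcal A_-)\oplus\tilde{\mathcal A}_-
\qquad\text{or}\qquad
\mathfrak r_0=\mathfrak{gl}_l\otimes\mathcal A_- .$$
The regular subalgebra is $\mathfrak r_1$ in [Sh] and $\mathfrak r_0$ in [Sh2]. They coincide when $g=0$. By Step 3, semi-casimirs commute with $\mathfrak r$, so they act on $Q$. Let $C^s$ be the space of operators they induce.

Theorem 4.2 of [Sh], together with the construction preceding it, asserts the following for large $p$.

1. The Kodaira–Spencer map identifies $\tilde{\mathcal L}_-/\mathcal L_-^{(p)}$ with $T_\Sigma\mathcal M_{g,2}^{(p-1)}$.
2. Each $e\in\tilde{\mathcal L}_-$ has a unique correction $\Gamma(e)\in S\cap(e+z^2\mathcal O\partial)$, and $\bar\Delta:e\mapsto\Delta_{\Gamma(e)}|_Q$ maps onto $C^s$.
3. The map $\bar\Delta$ kills $\mathcal L_-^{(p)}$. Hence $T_\Sigma\mathcal M_{g,2}^{(p-1)}$ maps onto $C^s$.

**Theorem 2.** *For either choice of $\mathfrak r$, assertions 1 and 2 hold, and assertion 3 holds if and only if $r=1$ or $Q=0$. For $\mathfrak r=\mathfrak r_1$ and $g\ge1$, one has $Q=0$.*

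**Proof.** *Assertion 1.* By Kodaira–Spencer theory, the tangent space is $H^1(\Sigma,\mathcal T_\Sigma(-2P_+-pP_-))$. The affine cover by $\Sigma\setminus P_+$ and $\Sigma\setminus P_-$ computes it as
$$\mathcal L\big/\big((\mathcal L\cap z^2\mathcal O\partial)+\mathcal L_-^{(p)}\big)=\tilde{\mathcal L}_-/\mathcal L_-^{(p)}.$$

*Assertion 2.* By (5) and (G), $D$ maps $z^2\mathcal O\partial$ bijectively onto $z\mathcal O$. The pairing $\operatorname{res}(B\,dA)$ identifies $z\mathcal O$ with the dual of $K/\mathcal O\cong\tilde{\mathcal A}_-$. So (3) and (4) give $K\partial=S\oplus z^2\mathcal O\partial$. Since $\tilde{\mathcal L}_-$ is another complement of $z^2\mathcal O\partial$, the projection $\Gamma:\tilde{\mathcal L}_-\to S$ is an isomorphism.

*The case $\mathfrak r=\mathfrak r_1$, $g\ge1$.* At $P_-$, the function $A_{-g}$ has a simple pole and $A_{-g-1}$ has a simple zero. By (2) and the residue theorem,
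$$[J(A_{-g}),J(A_{-g-1})]=n\operatorname{res}_{P_-}(A_{-g}\,dA_{-g-1})\neq0.$$
Both currents belong to $\mathfrak r_1$, so $V=\mathfrak r_1V$ and $Q=0$. Assertion 3 is trivial whenever $Q=0$.

*Assertion 3 for $r=1$.* By (2)–(4), the operator $\Delta_e+\frac12J(De)$ commutes with all currents. The currents now exhaust $\mathfrak{gl}(E)((z))$, under which $V$ is irreducible by the boson–fermion correspondence [KR, Lectures 5 and 9]. Since $V$ has countable dimension, Schur's lemma gives
$$\Delta_e=J(B)+c\quad\text{on }V,\qquad B\in K,\ c\in\mathbb C.$$

Choose $s>g$ so large that $J(A)$ strictly lowers the degree whenever $A\in\mathcal A$ has order at least $s$ at $P_-$. Choose $p$ so large that $\Delta_e$ lowers the degree by at least $ns$ for all $e\in\mathcal L_-^{(p)}$. Fix such an $e$.

Consider the matrix of multiplication by $B$ in the basis $\psi_N$, and compare monomials that differ in one factor. The off-diagonal entries of this matrix are, up to sign, entries of $\Delta_e$. Differences of its diagonal entries are differences of diagonal entries of $\Delta_e$, so they vanish. After subtracting a constant from $B$ and adjusting $c$, each $B\psi_N$ is therefore a finite combination of the $\psi_{N'}$ with $N'\le N-ns$.

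The $\psi_N$ generate every fibre off $P_\pm$, so $B\in\mathcal A$. Comparing orders at $P_-$ shows that $B$ has order at least $s$ there. Now $J(B)$ and $\Delta_e$ both strictly lower the degree, so $c=0$.

For $k<0$, the form $B\,dA_k$ is regular at $P_-$ because $s>g$. By (2) and the residue theorem, $\Delta_e=J(B)$ commutes with $J(A_k)$. Thus $\Gamma(e)=e$. Finally $B\in\mathcal A_-$, so $\bar\Delta(e)=0$.

*Failure of assertion 3 for $r\ge2$ and $Q\ne0$.* We use the commuting algebra of level–rank duality [F]. Let $\mathfrak s=\mathfrak{sl}_r(K)$ act through the factor $\mathbb C^r$ of $E$. For $Y\in\mathfrak s$, formula (2) shows that $Y^\circ$ commutes with all currents. So it commutes with $T(e)$ and acts on $Q$.

The $Y$ for which $Y^\circ|_Q$ is scalar form a complex ideal $I\subset\mathfrak s$. It is proper, because $[(yz)^\circ,(yz^{-1})^\circ]=l\operatorname{tr}(y^2)$ for $y\in\mathfrak{sl}_r$. Then $[\mathfrak s,I]$ is a proper $K$-ideal of the simple $K$-algebra $\mathfrak s$. So $[\mathfrak s,I]=0$, and hence $I=0$.

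Suppose that $e=f\partial\in S$ and $\Delta_e|_Q=0$. The commutator $[\Delta_e,Y^\circ]$ is a lift of $[\nabla_e,Y]\in\mathfrak s$ and vanishes on $Q$. Hence $[\nabla_e,Y]=0$ for all $Y\in\mathfrak s$. Replacing $Y$ by $zY$ gives $f=0$. So $C^s\cong S$ is infinite-dimensional, and no tangent space $T_\Sigma\mathcal M_{g,2}^{(p-1)}$ maps onto it. ∎

With the standard regularisation, $\mathfrak r_0$ strictly lowers the degree, so the vacuum survives in $V/\mathfrak r_0V$. Theorem 2 therefore has three consequences.

- As printed, [Sh, Theorem 4.2] holds for all $g\ge1$, for the degenerate reason that its coinvariants vanish.
- In rank one it holds in every genus, also for the nonzero coinvariants $V/\mathfrak r_0V$.
- For $g=0$ and $r\ge2$ it is false. An example is the trivial bundle with $\nabla=d+\lambda\,dz/z$ and $\lambda$ generic. The step that fails is the finite-dimensionality of coinvariants asserted in the proof of [Sh, Lemma 4.9].
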